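# Randomization Inference beyond the Bounded Null: Hypotheses on the Marginal Distributions of Potential Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact randomization inference for a general outcome is usually phrased in terms of individual treatment effects: they are all zero, all bounded, or bounded with a given number of exceptions. Such hypotheses can be false even when the treatment only reshuffles outcomes among units. We extend exact inference to the "dominance" null, under which the finite-population distribution of the treatment potential outcomes is stochastically no larger than that of the control potential outcomes. Our main theorem shows that Fisher's sharp null is least favorable within this hypothesis. If a test compares the treated total with a convex, permutation-symmetric critical value, then every population in the dominance null has a counterpart with no effects in which the test rejects for at least the same assignments. Validity therefore transfers at the same level, under any design and with no boundedness or moment conditions. Fisher's own $p$-value can fail, but it becomes valid after an observable correction that vanishes in large samples. We also obtain sensitivity analyses and e-values for the dominance null. A companion theorem for Wilcoxon and Stephenson statistics gives simultaneous confidence limits for the Makarov bounds on all quantiles of individual effects.

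**Keywords:** causal inference, least favorable hypothesis, majorization, randomization test, rank preservation, stochastic dominance

## 1. Introduction

### 1.1. Randomization inference and unit-level hypotheses

The randomization test of Fisher (1935) is exact because its null hypothesis fills in every missing potential outcome. Interval estimates are obtained in the same way, from models in which a unit's outcome under treatment is a known increasing function of its outcome under control (Rosenbaum 2002). These models assert that treatment preserves the ranking of the units, which is seldom believable. An experiment compares two distributions and says little about how they are coupled.

Several responses are available. Studentized permutation tests are valid for Neyman's null of no average effect, but only asymptotically (Chung and Romano 2013; Wu and Ding 2021). Concentration inequalities give finite-sample guarantees when outcomes have known bounds, although they are often conservative (Freidling 2026; Sandoval et al. 2026).

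Caughey, Dafoe, Li and Miratrix (2023) proved that many randomization tests are exactly valid for the bounded null that no individual effect is positive. They derived confidence limits for quantiles of individual effects, which Chen and Li (2024) and Du and Li (2026) sharpened. These hypotheses still concern individual effects.

Two recent papers come closest to ours. Bugni, Canay and Kim (2026) show that permutation tests are valid for stochastic dominance between two independent i.i.d. samples. Their argument selects a convenient coupling of the two distributions and then applies the reasoning for the bounded null. In a finite population the coupling is fixed, and it affects the distribution of the data.

Sudijono, Dobriban and Tchetgen Tchetgen (2026) treat finite populations with binary outcomes. They prove that Fisher's test is valid for Neyman's null in three balanced designs, and that twice its $p$-value is valid in any exchangeable design. They identify outcomes beyond the binary case as an open challenge.

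We study arbitrary real outcomes in a finite population. For a broad class of tests, we show that the coupling cannot increase the worst-case size.

### 1.2. A motivating example

Caughey et al. (2023) analyze a professional development experiment with 233 teachers. With 90% confidence, they conclude that the largest individual effect is at least 16.7 points and that at least 37.8% of the teachers benefited.

Conclusions of these two kinds do not imply that a program improved anything in the aggregate. Suppose the control outcomes are $1,\dots,n$. A treatment that reverses them has a largest effect of $n-1$. A treatment that sends $i$ to $i+1$, and $n$ to $1$, benefits all but one unit. Neither changes the outcome distribution.

A policymaker would like to rule out such reshuffling. Section 5 shows that the computation of Caughey et al., run with a larger critical value, does so. Its limit for the largest individual effect becomes a limit for the largest gap between the two outcome quantile functions.

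### 1.3. Contribution

We establish the following results for the dominance null.

(i) For sum statistics with a convex, symmetric critical value, the sharp null is least favorable. The comparison holds assignment by assignment, and hence for every design.

(ii) In completely or stratified randomized experiments, $p+4r/\sigma$ is a valid $p$-value at every level up to $1/2$. Here $p$ is Fisher's $p$-value, $r$ is the observed outcome range, and $\sigma$ is the randomization standard deviation of the treated total.

(iii) Rank statistics with convex or concave scores are dominated in increasing convex order by their usual null distributions. This gives simultaneous confidence limits for the sharp lower bounds on all quantiles of individual effects.

(iv) The transfer in (i) holds under hidden bias. Likelihood-ratio e-values transfer with no modification at all.

These results give a distributional meaning to inferences computed under rank-preserving models. That rank preservation maximizes the variance of the difference in means is known (Aronow, Green and Lee 2014). Result (i) concerns the rejection event itself, including its data-dependent critical value.

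Section 2 sets out the framework, and Section 3 describes the critical values. Section 4 contains the main theorem. Section 5 treats rank statistics, Section 6 gives extensions, and Section 7 concludes. Proofs are in the supplementary material.

## 2. Framework, notation, and the dominance null

### 2.1. Potential outcomes and treatment assignment

Unit $i\in\{1,\dots,n\}$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$, and effect $\tau_i=Y_i(1)-Y_i(0)$. We call the pair of vectors $(Y(1),Y(0))$ a *table*. An assignment $z\in\{0,1\}^n$ reveals the vector $Y(z)$ with entries $Y_i(z_i)$. We observe a random assignment $Z$ and the outcomes $Y=Y(Z)$. The distribution of $Z$ is the *design*, and $A$ denotes an independent copy of $Z$.

Fix a partition of the units into *blocks*. A stratified randomized experiment (SRE) treats a simple random sample of $m_B$ of the $n_B$ units in each block $B$, independently across blocks, where $0<m_B<n_B$. With one block it is a completely randomized experiment (CRE). Throughout, "increasing" means nondecreasing.

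### 2.2. Sharp, bounded and dominance nulls

The sharp null states that $Y(1)=Y(0)$. The *dominance null* is

$$
H_{\mathrm D}:\quad \#\{i\in B:Y_i(1)\ge s\}\le \#\{i\in B:Y_i(0)\ge s\}\quad\text{for all blocks }B\text{ and all }s\in\mathbb R. \tag{1}
$$

With singleton blocks, (1) is the bounded null that every $\tau_i\le0$. With one block, our main case, it restricts only the two marginal distributions. It then says that Neyman's one-sided null holds on every monotone scale:

$$
\sum_i\psi\{Y_i(1)\}\le\sum_i\psi\{Y_i(0)\}\quad\text{for every increasing }\psi .
$$

For binary outcomes this is Neyman's one-sided null itself. Because (1) is preserved by increasing transformations, all our results also apply to the scores $\psi(Y_i)$, for any fixed increasing $\psi$.

For unrestricted outcomes, Neyman's null on a single scale cannot be tested usefully, for the reason found by Bahadur and Savage (1956). Lowering one $Y_i(1)$ far enough moves any table into that null, and it leaves the data unchanged when $Z_i=0$. Averaging over $i$ shows that a level-$\alpha$ test in a balanced CRE has power at most $2\alpha$ against every table.

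### 2.3. Fisher randomization test

The Fisher $p$-value of a statistic $t$ is $p=\Pr\{t(A,Y)\ge t(Z,Y)\mid Z\}$. The *sum statistic* is $t(z,y)=z^\top y$. In a CRE it gives the same $p$-value as the difference in means.

Caughey et al. (2023) call a statistic *effect increasing* if it increases in treated outcomes and decreases in control outcomes. They call it *distribution free* if the law of $t(A,y)$ does not depend on $y$. The first property guarantees validity under the bounded null. Even together, they do not suffice for (1).

**Proposition 1.** Consider balanced CREs and tables in which $Y(1)$ is a permutation of $Y(0)$.

(a) For every even $j\ge2$, there is a sequence of tables with three outcome values along which the sum statistic has $\liminf_n\Pr(p\le\alpha)\ge2^{-j}$ for all $\alpha>2^{-j-1}$.

(b) For all $\alpha,\varepsilon\in(0,1)$, there are a table and an effect increasing, distribution free statistic with $\Pr(p\le\alpha)>1-\varepsilon$.

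With $j=4$, part (a) shows that a nominal 5% test can have a limiting rejection rate of at least 6.25%. Validity under (1) thus needs a different condition, which we place on the critical value.

## 3. Critical values: properties and examples

### 3.1. Two properties of critical values

A *critical value* is a function $c:\mathbb R^n\to\mathbb R$. The corresponding test rejects when

$$
Z^\top Y>c(Y). \tag{2}
$$

It has level $\alpha$ under the sharp null if $\Pr\{A^\top y>c(y)\}\le\alpha$ for all $y\in\mathbb R^n$.

**Definition 1.** A critical value is *convex* if $c\{\lambda y+(1-\lambda)y'\}\le\lambda c(y)+(1-\lambda)c(y')$ for all $y,y'$ and $\lambda\in[0,1]$.

**Definition 2.** A critical value is *block symmetric* if it is unchanged when the entries of $y$ are permuted within blocks.

Fisher's test takes $c(y)$ to be a quantile of $A^\top y$. In an SRE this function is block symmetric, but in general it is not convex.

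### 3.2. Three convex critical values

In an SRE, the mean and variance of $A^\top y$ are

$$
\mu(y)=\sum_B m_B\bar y_B,\qquad \sigma^2(y)=\sum_B\frac{m_B(n_B-m_B)}{n_B(n_B-1)}\sum_{i\in B}(y_i-\bar y_B)^2 .
$$

Let $r(y)$ be the largest within-block range of $y$. Let $\Phi$ be the standard normal distribution function, and put $q_\alpha=\Phi^{-1}(1-\alpha)$. For a bounded random variable $X$, define the *tail mean* (Rockafellar and Uryasev 2000)

$$
\mathrm{TM}_\alpha(X)=\inf_{v\in\mathbb R}\{v+\alpha^{-1}E(X-v)_+\}.
$$

It is the average of the top $\alpha$ fraction of the distribution. Consider

$$
c^{\mathrm S}(y)=\mu(y)+\kappa\,\sigma(y)\qquad(\kappa\ge0), \tag{3}
$$

$$
c^{\mathrm{TM}}_\alpha(y)=\mathrm{TM}_\alpha(A^\top y), \tag{4}
$$

$$
c^{\mathrm N}_\alpha(y)=\mu(y)+q_\alpha\,\sigma(y)+\{3+\log(1/\alpha)\}\,r(y). \tag{5}
$$

**Proposition 2.** In an SRE with $0<\alpha\le1/2$, the critical values (3)–(5) are convex and block symmetric. The critical values (4) and (5) have level $\alpha$ under the sharp null.

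In a CRE, (3) gives Student's pooled $t$-test. The $t$-statistic exceeds $k\ge0$ exactly when (2) holds with $\kappa=k\{(n-1)/(n-2+k^2)\}^{1/2}$.

When the randomization distribution is nearly normal and $\alpha=0.05$, (4) lies about 2.06 standard deviations above the mean, compared with 1.645 for the quantile. The value (5) has the normal quantile as its leading term, but it improves on (4) only in large samples. Austern and Mackey (2022) give bounds in the spirit of (5) for independent sums.

## 4. The sharp null is least favorable

### 4.1. Validity under the dominance null

**Theorem 1.** Let $c$ be convex and block symmetric, and let the table satisfy $H_{\mathrm D}$. Then there is an $x\in\mathbb R^n$, with each $x_i$ between $Y_i(0)$ and $Y_i(1)$, such that for every $z\in\{0,1\}^n$,

$$
z^\top Y(z)>c\{Y(z)\}\quad\Longrightarrow\quad z^\top x>c(x).
$$

The vector $x$ does not depend on $z$. It describes one population, with no treatment effects, that reproduces every rejection in the original population. Since the statement involves no probabilities, it applies to every design.

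**Corollary 1.** For any design and any convex, block symmetric $c$, the supremum of the rejection probability of (2) over $H_{\mathrm D}$ equals its supremum over the sharp null. In particular, in an SRE, (4) and (5) have level $\alpha$ under $H_{\mathrm D}$.

For example, the worst-case size of Student's test in a CRE, whatever its value, is the same under the dominance null as under the sharp null.

The proof cuts the outcomes into binary layers and, within each layer, pairs the units moved up by treatment with units moved down. Comparing assignments two at a time is the tournament idea behind the factor of two in Sudijono et al. (2026) and Barber et al. (2021). Two further steps are needed here. Majorization reconciles the different pairings used in different layers. The minimax theorem then turns the pairwise comparisons into a single no-effect table, with no factor of two.

**Remark 1.** The null cannot be enlarged to any hypothesis that is closed under replication of the units, if all increasing scores are allowed. Suppose there is one block and (1) fails at $s$. The score $\mathbb 1(y\ge s)$ then has a positive average effect. As the table is replicated, the test based on that score and (5) rejects with probability tending to one in a balanced CRE.

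### 4.2. A vanishing correction to the randomization $p$-value

Theorem 1 also limits how badly Fisher's test can fail.

**Theorem 2.** Take an SRE, and let $p$ be the Fisher $p$-value of the sum statistic. Under $H_{\mathrm D}$, with $0/0$ read as $0$,

$$
\Pr\left\{p+\frac{4\,r(Y)}{\sigma(Y)}\le\alpha\right\}\le\alpha\qquad(0<\alpha\le1/2).
$$

The correction uses only observed outcomes. No bound on the unobserved potential outcomes is required.

Consider CREs in which the treated fraction stays away from 0 and 1. The correction tends to zero exactly when the observed range is $o(\sqrt n)$ times the observed standard deviation. This is the usual condition for the finite-population central limit theorem. Under it, the corrected $p$-value differs from Fisher's by $o(1)$, so the wider null is tested at no asymptotic cost.

### 4.3. Inference for the largest quantile treatment effect

Take one block. Write $Y_{(1)}(d)\le\dots\le Y_{(n)}(d)$ for the sorted potential outcomes in arm $d$, and let

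$$
\Delta_{\max}=\max_{1\le j\le n}\{Y_{(j)}(1)-Y_{(j)}(0)\}.
$$

**Corollary 2.** Let $c$ be convex and block symmetric, with level $\alpha$ under the sharp null. For every table, the set

$$
\{\theta\in\mathbb R: Z^\top(Y-\theta Z)\le c(Y-\theta Z)\}
$$

contains $\Delta_{\max}$ with probability at least $1-\alpha$.

This is the confidence set that one would compute under a constant effect. Its infimum is a lower confidence limit for $\Delta_{\max}$. Since $\Delta_{\max}\le\max_i\tau_i$, this is a stronger statement than a lower limit for the largest individual effect. If the two distributions differ by a shift, then $\Delta_{\max}$ is the average effect, however heterogeneous the individual effects are.

The same argument covers any model $Y_i(0)=h_\theta\{Y_i(1)\}$. Apply the test after transforming the treated outcomes by $h_\theta$. It remains valid if the model holds only in distribution.

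## 5. Rank statistics and quantiles of individual treatment effects

### 5.1. Validity of rank tests

This section concerns a CRE with $m$ treated units. Let $\phi$ be an increasing score function on $\{1,\dots,n\}$, and let $t_\phi(z,y)$ be the sum of $\phi$ over the ranks of the treated units. In a tie, treated units are ranked below controls. The usual null distribution is that of

$$
T_0=\sum_{i=1}^nA_i\phi(i).
$$

**Theorem 3.** Suppose $\phi$ is convex or concave. Under $H_{\mathrm D}$,

$$
E f\{t_\phi(Z,Y)\}\le Ef(T_0)\quad\text{for every increasing convex }f .
$$

Consequently, $\Pr\{t_\phi(Z,Y)>\mathrm{TM}_\alpha(T_0)\}\le\alpha$ for all $\alpha\in(0,1)$.

The theorem covers the Wilcoxon scores $\phi(i)=i$ and all Stephenson scores $\phi(i)=\binom{i-1}{s-1}$ with $s\ge2$. The critical value depends only on $n$, $m$, $\phi$ and $\alpha$. Appendix A4 shows that the usual quantile of $T_0$ cannot replace it, even for the Wilcoxon statistic.

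### 5.2. Simultaneous inference for the sharp bounds

Let $\tau_{(1)}\le\dots\le\tau_{(n)}$ be the sorted individual effects. Among tables with the given marginals, the smallest possible value of $\tau_{(k)}$ is the Makarov bound (Makarov 1981; Fan and Park 2010; Du and Li 2026),

$$
\underline\tau_k=\max_{1\le j\le k}\{Y_{(j)}(1)-Y_{(n-k+j)}(0)\}.
$$

In particular, $\underline\tau_n=\Delta_{\max}$.

Following Caughey et al. (2023), replace the $\min(n-k,m)$ largest treated outcomes by $-\infty$, and subtract $\theta$ from the other treated outcomes. Let $t_{k,\theta}$ be the resulting value of $t_\phi$, and define

$$
\hat\theta_k=\inf\{\theta\in\mathbb R:t_{k,\theta}\le\mathrm{TM}_\alpha(T_0)\}.
$$

**Theorem 4.** Suppose $\phi$ is convex or concave. For every table and every $\alpha\in(0,1)$,

$$
\Pr(\hat\theta_k\le\underline\tau_k\ \text{ for all }k=1,\dots,n)\ge1-\alpha .
$$

The band of Caughey et al. covers the effect quantiles of the actual table. The band in Theorem 4 covers, at once, those of every table with the same marginals. Du and Li (2026) show that Kolmogorov–Smirnov limits reach the Makarov bounds asymptotically. Theorem 4 addresses the other side of the question, by showing when rank-based limits stay below those bounds in finite samples.

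## 6. Extension: hidden bias and e-values

In the sensitivity model of Rosenbaum (2002), the number treated in each block is fixed and $\Pr_u(Z=z)\propto\Gamma^{u^\top z}$. Here $\Gamma\ge1$, and $u\in[0,1]^n$ is an unobserved covariate. Let $c_{\alpha,\Gamma}(y)$ be the supremum over $u$ of $\mathrm{TM}_\alpha(A^\top y)$, computed under $\Pr_u$.

**Corollary 3.** Under $H_{\mathrm D}$, $\Pr_u\{Z^\top Y>c_{\alpha,\Gamma}(Y)\}\le\alpha$ for every $u\in[0,1]^n$ and $\alpha\in(0,1)$.

Units may therefore select into treatment on their individual gains, and no allowance is needed beyond the one computed under the sharp null. For Neyman's null in general matched designs, by contrast, allowing heterogeneous effects forces extra conservativeness (Fogarty 2023).

An e-value is a nonnegative statistic with null expectation at most one. For the sharp null, a natural choice is the conditional likelihood ratio

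$$
e_\lambda=\frac{\exp(\lambda Z^\top Y)}{E\{\exp(\lambda A^\top Y)\mid Z\}} .
$$

Koning (2023) studies the optimality of e-values of this form.

**Theorem 5.** In an SRE, $E(e_\lambda)\le1$ under $H_{\mathrm D}$, for every $\lambda\ge0$.

## 7. Conclusion and Discussion

Exact randomization inference need not be a statement about individual effects. For sum statistics with convex, symmetric critical values, a guarantee under Fisher's sharp null is already a guarantee under stochastic dominance. For the common rank statistics, the same conclusion holds with the tail mean as the critical value.

The results have limits. They do not cover Neyman's null for non-binary outcomes, which cannot be tested usefully without further restrictions. For binary outcomes in balanced designs, the result of Sudijono et al. (2026) is sharper than Theorem 2, because it needs no correction. The constants in (5) and Theorem 2 are not optimized, so (4) is the practical choice in small experiments.

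We do not know whether a fixed multiple of Fisher's $p$-value for the sum statistic is always valid under $H_{\mathrm D}$. By Proposition 1(a), the multiple would have to be at least two.

# Supplementary Material

## A1. Proofs for properties of critical values

Markov's inequality gives $\Pr\{X>v+\alpha^{-1}E(X-v)_+\}\le\alpha$ for every $v$. Letting these thresholds decrease to their infimum, we obtain

$$
\Pr\{X>\mathrm{TM}_\alpha(X)\}\le\alpha. \tag{A.1}
$$

For (5) we need two lemmas. The first is a zero-bias coupling in the sense of Goldstein and Reinert (1997). In both lemmas, $g$ ranges over continuous, piecewise continuously differentiable functions.

**Lemma A1.** Take an SRE and a vector $y$ with $\sigma(y)>0$. Let $W=A^\top y-\mu(y)$. There is a random variable $W^*$ with a density such that $|W^*-W|\le r(y)$ and $E\{Wg(W)\}=\sigma^2(y)Eg'(W^*)$ for all $g$.

*Proof.* We have $W=\sum_Bn_B^{-1}\sum_{i,j\in B}A_i(1-A_j)(y_i-y_j)$.

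For $i<j$ in block $B$, take a simple random sample of $m_B-1$ units from $B\setminus\{i,j\}$. Let $S_{ij}$ be the total of $y$ over this sample, plus the independent treated totals of the other blocks, minus $\mu(y)$. Let $U$ be independent and uniform on $[0,1]$, and put $\tilde y_{ij}=Uy_i+(1-U)y_j$. Then

$$
\begin{aligned}
E\{Wg(W)\}&=\sum_B\frac{m_B(n_B-m_B)}{n_B^2(n_B-1)}\sum_{i<j\in B}(y_i-y_j)\,E\{g(S_{ij}+y_i)-g(S_{ij}+y_j)\}\\
&=\sum_B\sum_{i<j\in B}w_{ij}\,Eg'(S_{ij}+\tilde y_{ij}),
\end{aligned}
$$

where $w_{ij}=m_B(n_B-m_B)(y_i-y_j)^2/\{n_B^2(n_B-1)\}$. Taking $g(w)=w$ shows that the weights sum to $\sigma^2(y)$. Choose a pair with probability $w_{ij}/\sigma^2(y)$, independently of $A$, and set $W^*=S_{ij}+\tilde y_{ij}$.

It remains to couple $S_{ij}$ with $A$. Keep the other blocks as they are, and start from the treated units of $B\setminus\{i,j\}$. If both $i$ and $j$ are treated, add a uniformly chosen control $k\in B$. If neither is treated, remove a uniformly chosen treated unit $k\in B$. By symmetry, the result is a simple random sample of size $m_B-1$.

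Depending on the case, $W^*-W$ equals

$$
\tilde y_{ij}-y_i,\qquad \tilde y_{ij}-y_j,\qquad y_k-(y_i+y_j-\tilde y_{ij}),\qquad\text{or}\qquad \tilde y_{ij}-y_k .
$$

Each is a difference of two numbers in $[\min_By,\max_By]$. ∎

**Lemma A2.** Let $V$ be bounded, with mean 0 and variance 1. Suppose that $V^*$ has a density, $|V^*-V|\le\delta$ for some $\delta>0$, and $E\{Vg(V)\}=Eg'(V^*)$ for all $g$. Then

(a) $\sup_w|\Pr(V\le w)-\Phi(w)|\le2.03\,\delta$;

(b) $\Pr[V>q_\alpha+\{3+\log(1/\alpha)\}\delta]\le\alpha$ for $0<\alpha\le1/2$.

*Proof.* Part (a) is Theorem 5.1 of Chen, Goldstein and Shao (2011).

For (b), write $q=q_\alpha\ge0$ and $L=\log(1/\alpha)$. For $0\le u<1/\delta$, let $\Lambda(u)=\int_0^u s/(1-\delta s)\,ds$. Then

$$
\Lambda'(u)\ge ue^{\delta u},\qquad \Lambda(u)\le\frac{u^2}{2(1-\delta u)}, \tag{A.2}
$$

and $\Lambda(u)\to\infty$ as $u\uparrow1/\delta$.

First suppose that $q+\delta\ge\sqrt{2L}$. As in Goldstein and Işlak (2014),

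$$
E(Ve^{uV})=uEe^{uV^*}\le\Lambda'(u)Ee^{uV},
$$

so $\log Ee^{uV}\le\Lambda(u)$. Chernoff's bound at $u=\sqrt{2L}/(1+\delta\sqrt{2L})$ gives $\Pr(V>\sqrt{2L}+\delta L)\le\alpha$. This suffices, because $\sqrt{2L}+\delta L\le q+(1+L)\delta$.

Now suppose that $q+\delta<\sqrt{2L}$. Put $w_0=q+(2+L)\delta$, and define

$$
h(w)=\int_0^{1/\delta}e^{uw-\Lambda(u)}du,\qquad M(w)=\int_0^\infty e^{-uw-u^2/2}du=\frac{1-\Phi(w)}{\Phi'(w)} .
$$

The functions $h$ and $h'$ are positive and increasing. Since $\int_0^{1/\delta}\{\Lambda'(u)-w\}e^{uw-\Lambda(u)}du=1$, (A.2) gives

$$
h'(w+\delta)\le1+wh(w)\quad\text{for all }w. \tag{A.3}
$$

The function $M$ is positive and decreasing, and $M'(w)=wM(w)-1$ is increasing.

We next show that $h(w_0)\ge M(-q)$. Substituting $u=v/(1+\delta v)$ and using (A.2),

$$
h(w_0)\ge\int_0^\infty\exp\left\{\frac{v(w_0-v/2)}{1+\delta v}-2\log(1+\delta v)\right\}dv .
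$$

The exponent is at least $v(q-v/2)$ provided that

$$
w_0\ge q+\delta v(q-v/2)+2v^{-1}(1+\delta v)\log(1+\delta v).
$$

Because $(1+x)\log(1+x)\le x+x^2/2$ for $x\ge0$, the right side is at most

$$
q+2\delta+\delta v(q+\delta-v/2)\le q+2\delta+\delta(q+\delta)^2/2\le w_0 .
$$

Thus $h(w_0)\ge M(-q)$.

Set $\lambda_1=M(w_0-\delta)$ and $\lambda_2=h(w_0)$. Then $\lambda_1/\lambda_2\le M(q)/M(-q)=\alpha/(1-\alpha)$. Define the continuous function

$$
g(w)=\begin{cases}\lambda_1h(w),&w\le w_0,\\ \lambda_2M(w-\delta),&w>w_0.\end{cases}
$$

Let $|w^*-w|\le\delta$ and $w^*\ne w_0$. There are three cases.

1. If $w\le w_0$, then $g'(w^*)\le\lambda_1h'(w+\delta)\le\lambda_1+wg(w)$. Here we use (A.3) and the fact that $g'<0$ above $w_0$.

2. If $w>w_0>w^*$, then (A.3) and the monotonicity of $h$ and of $x\mapsto xM(x)$ give
$$
g'(w^*)\le\lambda_1h'(w_0)\le\lambda_1+\lambda_2(w_0-\delta)M(w_0-\delta)\le\lambda_1+\lambda_2(w-\delta)M(w-\delta)\le\lambda_1+wg(w).
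$$

3. If $w>w_0$ and $w^*>w_0$, then $g'(w^*)\le\lambda_2M'(w)=\lambda_2wM(w)-\lambda_2\le wg(w)-\lambda_2$.

The third case applies whenever $w>w_0+\delta$. Therefore

$$
0=E\{g'(V^*)-Vg(V)\}\le\lambda_1-(\lambda_1+\lambda_2)\Pr(V>w_0+\delta).
$$

Hence $\Pr(V>w_0+\delta)\le\lambda_1/(\lambda_1+\lambda_2)\le\alpha$. ∎

**Proof of Proposition 2.** The function $\mu$ is linear, and $\sigma$ and $r$ are seminorms. Thus (3) and (5) are convex. The function $v+\alpha^{-1}E(A^\top y-v)_+$ is jointly convex in $(v,y)$, so its infimum over $v$ is convex in $y$. Block symmetry is immediate for (3) and (5). For (4) it follows from the invariance of the design.

The level of (4) follows from (A.1). The level of (5) follows from Lemmas A1 and A2(b), with $V=W/\sigma(y)$ and $\delta=r(y)/\sigma(y)$. If $\sigma(y)=0$, the test never rejects. ∎

## A2. Proofs for the reduction to the sharp null

Write $t(z)=z^\top Y(z)=z^\top Y(1)$.

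**Lemma A3.** Under $H_{\mathrm D}$ there are vectors $X(z)\in\mathbb R^n$, for $z\in\{0,1\}^n$, such that

(a) $a^\top X(z)+z^\top X(a)\ge t(z)+t(a)$ for all $z,a\in\{0,1\}^n$;

(b) $X(z)$ is a convex combination of within-block permutations of $Y(z)$;

(c) $X_i(z)$ lies between $Y_i(0)$ and $Y_i(1)$.

*Proof.* First suppose the outcomes are binary. Call a unit *up* if $(Y_i(1),Y_i(0))=(1,0)$, and *down* if $(Y_i(1),Y_i(0))=(0,1)$. By (1), each up unit can be paired with a distinct down unit in its block. Fix such a pairing, and obtain $X(z)$ from $Y(z)$ by exchanging the two entries in each pair.

We check (a) term by term.

- A unit with both potential outcomes equal to $y$ contributes $(z_i+a_i)y$ to each side.
- An unpaired down unit contributes $a_i(1-z_i)+z_i(1-a_i)\ge0$ to the left side and 0 to the right side.
- For a pair with $i$ up and $j$ down, $X_i(z)=1-z_j$ and $X_j(z)=z_i$. The pair contributes
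$$
a_i(1-z_j)+a_jz_i+z_i(1-a_j)+z_ja_i=z_i+a_i
$$
to the left side, and the same amount to the right side.

For general outcomes, let $s_0<\dots<s_d$ be the distinct values in the table, and put $\gamma_l=s_l-s_{l-1}$. Each binary table $Y^l_i(\cdot)=\mathbb 1\{Y_i(\cdot)\ge s_l\}$ satisfies $H_{\mathrm D}$. Let $X^l(z)$ be the vector just constructed for it. We have $Y(z)=s_0\mathbf 1+\sum_{l=1}^d\gamma_lY^l(z)$, and we define

$$
X(z)=s_0\mathbf 1+\sum_{l=1}^d\gamma_lX^l(z).
$$

Part (a) follows by adding the binary inequalities with weights $\gamma_l$. The constant term contributes equally to both sides. Part (c) holds in each layer, because only up and down units are exchanged, and so it holds for the sum.

For (b), fix a block $B$. Let $N_l$ be the number of ones of $Y^l(z)$ in $B$, which is also the number of ones of $X^l(z)$ in $B$. For any $I\subset B$ of size $k$,

$$
\sum_{i\in I}X_i(z)\le ks_0+\sum_l\gamma_l\min(k,N_l),
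$$

with equality when $I=B$. The right side is the sum of the $k$ largest entries of $Y(z)$ in $B$. Thus $Y(z)$ majorizes $X(z)$ on $B$.

A vector majorized by $y$ lies in the convex hull of the permutations of $y$ (Rado's theorem; see Marshall, Olkin and Arnold 2011). Applying this in each block, and multiplying the weights across blocks, proves (b). ∎

**Proof of Theorem 1.** Let $\mathcal R=\{z:t(z)>c(Y(z))\}$. If $\mathcal R$ is empty, take $x=Y(0)$. Otherwise define

$$
D(z,a)=a^\top X(z)-t(z),
$$

and regard $D$ as a matrix indexed by $\mathcal R\times\mathcal R$. By Lemma A3(a), $D(z,a)+D(a,z)\ge0$. Hence $\nu^\top D\nu\ge0$ for every probability vector $\nu$ on $\mathcal R$. With $\omega$ and $\nu$ ranging over such vectors, von Neumann's minimax theorem gives

$$
\max_\omega\min_\nu\omega^\top D\nu=\min_\nu\max_\omega\omega^\top D\nu\ge\min_\nu\nu^\top D\nu\ge0 .
$$

So there is an $\omega$ with $\sum_{z\in\mathcal R}\omega_zD(z,a)\ge0$ for every $a\in\mathcal R$.

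Put $x=\sum_{z\in\mathcal R}\omega_zX(z)$. For every $a\in\mathcal R$,

$$
a^\top x\ \ge\ \sum_z\omega_zt(z)\ >\ \sum_z\omega_zc\{Y(z)\}\ \ge\ \sum_z\omega_zc\{X(z)\}\ \ge\ c(x).
$$

The first inequality is the choice of $\omega$, and the second is the definition of $\mathcal R$. The third uses Lemma A3(b), convexity and block symmetry. The fourth uses convexity. By Lemma A3(c), each $x_i$ lies between $Y_i(0)$ and $Y_i(1)$. ∎

**Proof of Corollaries 1–3.** By Theorem 1, the rejection probability for a table in $H_{\mathrm D}$ is at most that for the table $(x,x)$. The sharp null is contained in $H_{\mathrm D}$, so the two suprema agree. Proposition 2 completes Corollary 1.

The table $(Y(1)-\Delta_{\max}\mathbf 1,Y(0))$ satisfies $H_{\mathrm D}$, and its observed outcome vector is $Y-\Delta_{\max}Z$. This gives Corollary 2.

The function $c_{\alpha,\Gamma}$ is finite, and it is convex as a supremum of convex functions. It is block symmetric because the family of designs is closed under within-block permutations. By (A.1), it has level $\alpha$ under the sharp null for every $u$. Corollary 1 now gives Corollary 3. ∎

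**Proof of Theorem 2.** Write $q=q_\alpha$ and $L=\log(1/\alpha)$. The normal hazard rate at $x\ge0$ is at most $x+1$, so $L\le\log2+q+q^2/2$. Therefore

$$
(3+L)\Phi'(q)\le(3+\log2)\Phi'(0)+\max_{x\ge0}x\Phi'(x)+\max_{x\ge0}\tfrac12x^2\Phi'(x)<1.9 .
$$

If $\sigma(Y)=0$, then $p=1$. Otherwise put $\delta=r(Y)/\sigma(Y)$ and $w=\{Z^\top Y-\mu(Y)\}/\sigma(Y)$. Lemmas A1 and A2(a), applied to $y=Y$, give $p\ge1-\Phi(w)-2.03\,\delta$.

Suppose $p+4\delta\le\alpha$. Then $\Phi(w)-\Phi(q)\ge1.97\,\delta$, so $w>q\ge0$. By the concavity of $\Phi$ on $[0,\infty)$,

$$
w-q\ge1.97\,\delta/\Phi'(q)>(3+L)\delta .
$$

Thus $Z^\top Y>c^{\mathrm N}_\alpha(Y)$. By Corollary 1, this event has probability at most $\alpha$. ∎

**Proof of Theorem 5.** Let $\pi(z)=\Pr(Z=z)$, let $e(z)$ be the value of $e_\lambda$ at $z$, and put $S=\sum_z\pi(z)e(z)$. Define $D(z,a)$ as above, now for all $z$ and $a$.

The map $y\mapsto E\exp(\lambda A^\top y)$ is convex and block symmetric. By Lemma A3(b),

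$$
e(z)\sum_a\pi(a)\exp\{\lambda D(z,a)\}\le1 .
$$

Multiply by $\pi(z)e(z)$ and sum over $z$. Then apply the arithmetic–geometric mean inequality to the terms $(z,a)$ and $(a,z)$:

$$
\begin{aligned}
S&\ge\sum_{z,a}\pi(z)\pi(a)\,e(z)^2\exp\{\lambda D(z,a)\}\\
&\ge\sum_{z,a}\pi(z)\pi(a)\,e(z)e(a)\exp\left[\tfrac\lambda2\{D(z,a)+D(a,z)\}\right]\ \ge\ S^2 .
\end{aligned}
$$

The last step uses Lemma A3(a). Hence $S\le1$. ∎

## A3. Proofs for rank statistics

Under our rule for ties, the $l$th smallest treated outcome has rank

$$
l+\#\{\text{control outcomes strictly below it}\}. \tag{A.4}
$$

Let $K_i(d)$ be the position of $Y_i(d)$ in a fixed increasing ordering of $Y(d)$. Then $K(1)$ and $K(0)$ are permutations of $(1,\dots,n)$. Let $t^*(z)$ be the value of $t_\phi$ for the table $(K(1),K(0))$ under assignment $z$.

**Lemma A4.** If $\underline\tau_k\le\theta$, then $t_{k,\theta}\le t^*(z)$ at every assignment $z$.

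*Proof.* Put $h=n-k$. List the treated units as $i_1,\dots,i_m$ in increasing order of $K_i(1)$. For $l\le h$, the $l$th smallest adjusted treated outcome is $-\infty$. Its rank is $l$, the least possible value in (A.4).

For $l>h$, it equals $Y_{(j)}(1)-\theta$, where $j=K_{i_{l-h}}(1)\le K_{i_l}(1)-h\le k$. Since $\underline\tau_k\le\theta$,

$$
Y_{(j)}(1)-\theta\le Y_{(j+h)}(0)\le Y_{(K_{i_l}(1))}(0).
$$

Any control $i$ strictly below this adjusted outcome therefore has $K_i(0)<K_{i_l}(1)$.

By (A.4), each treated rank in the adjusted data is at most the corresponding rank for the table $(K(1),K(0))$. The lemma follows because $\phi$ is increasing. ∎

**Lemma A5.** Let $K(1)$ and $K(0)$ be permutations of $(1,\dots,n)$. Let $\phi$ be increasing and either convex or concave. For every $0\le m\le n$ and every increasing convex $f$,

$$
\sum_{z:\,|z|=m}f\{t^*(z)\}\le\sum_{z:\,|z|=m}f\Big\{\sum_iz_i\phi(i)\Big\},
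$$

where $|z|=\sum_iz_i$.

*Proof.* First let $\phi$ be convex. We use induction on $n$. The cases $m=0$ and $m=n$ are immediate, and they cover $n=1$.

Suppose no unit has the outcome pair $(n,n)$. Then some unit $i$ has $(K_i(1),K_i(0))=(n,u)$, and another unit $j$ has $(w,n)$, with $u,w<n$. Exchange their control outcomes, so that their pairs become $(n,n)$ and $(w,u)$. We show that the left side does not decrease.

Assignments with $z_i=z_j$ are unaffected. Group the remaining assignments in twos that agree outside $\{i,j\}$. For one such group, let $T(x,y)$ be the statistic when the treated member of $\{i,j\}$ shows $x$ and the control member shows $y$. Before the exchange, the two values are $T(n,n)$ and $T(w,u)$. After it, they are $T(n,u)$ and $T(w,n)$.

Let $v_l(x)$ be the $l$th smallest treated outcome in configuration $(x,n)$, and let $\rho_l(x)$ be its rank. Moving the control outcome from $n$ to $u$ adds one to the rank of each treated outcome above $u$. Thus

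$$
T(x,u)-T(x,n)=\sum_{l=1}^m\mathbb 1\{v_l(x)>u\}\,[\phi\{\rho_l(x)+1\}-\phi\{\rho_l(x)\}].
$$

Both $v_l(x)$ and $\rho_l(x)$ increase with $x$, and the increments of $\phi$ are nonnegative and increasing. Hence

$$
T(n,u)-T(n,n)\ge T(w,u)-T(w,n)\ge0,\qquad T(n,n)\ge T(w,n).
$$

An increment of an increasing convex function grows with both its starting point and its length. Therefore

$$
f\{T(n,n)\}+f\{T(w,u)\}\le f\{T(n,u)\}+f\{T(w,n)\},
$$

as claimed.

We may thus assume that unit $i$ has the pair $(n,n)$. Then $t^*(z)$ equals $z_i\phi(n)$ plus the statistic for the other $n-1$ units. Their outcomes in each arm form a permutation of $(1,\dots,n-1)$. Apply the induction hypothesis with $f$ when $z_i=0$, and with $f\{\cdot+\phi(n)\}$ when $z_i=1$. Adding the two inequalities proves the convex case.

Now let $\phi$ be concave. Interchange the two arms, and replace each outcome $v$ by $n+1-v$. This reverses the ranks and respects the rule for ties. Hence $t^*(z)$ equals $\sum_i\phi(i)$ plus the statistic of the new table at assignment $\mathbf 1-z$, with scores $\tilde\phi(i)=-\phi(n+1-i)$. These scores are increasing and convex. Applying the convex case with $n-m$ treated units, and reversing the transformation, proves the lemma. ∎

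**Proof of Theorems 3 and 4.** By Lemma A5, $Ef\{t^*(Z)\}\le Ef(T_0)$ for every increasing convex $f$. Taking $f(x)=(x-v)_+$ gives $\mathrm{TM}_\alpha\{t^*(Z)\}\le\mathrm{TM}_\alpha(T_0)$. By (A.1), the event

$$
\mathcal E=\{t^*(Z)\le\mathrm{TM}_\alpha(T_0)\}
$$

has probability at least $1-\alpha$.

The null $H_{\mathrm D}$ is equivalent to $\underline\tau_n\le0$. Under it, Lemma A4 gives $t_\phi(Z,Y)=t_{n,0}\le t^*(Z)$, which proves Theorem 3.

For any table, on $\mathcal E$, Lemma A4 gives $t_{k,\underline\tau_k}\le\mathrm{TM}_\alpha(T_0)$ for all $k$. Hence $\hat\theta_k\le\underline\tau_k$ for all $k$, which proves Theorem 4. ∎

## A4. Examples of over-rejection

**Proof of Proposition 1(a).** Let $n$ be even, and put $N=n-j$. Give $j$ units the outcome pair $(n,n)$, give $N/2$ units the pair $(1,0)$, and give $N/2$ units the pair $(0,1)$.

With probability tending to $2^{-j}$, all $j$ large units are treated. Condition on this event, and let $U$ be the number of treated ones. There are then $2U+j/2$ observed ones in total, and $U/N\to1/4$ in probability.

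A new assignment can reach the observed total only if it treats all $j$ large units. Given that it does, its number $H$ of treated ones is hypergeometric. The mean of $H$ is within $j$ of $U$, and its variance tends to infinity in probability. By the hypergeometric central limit theorem, $\Pr(H\ge U\mid Z)\to1/2$. Thus $p\to2^{-j-1}$ in conditional probability. ∎

**Proof of Proposition 1(b).** Take $Y_i(0)=i$ and $Y_i(1)=n+1-i$. Let $G_k$ be the number of treated units minus the number of controls among the $k$ largest observations, with ties broken by unit index. For a fixed $J$, put $k_l=\lfloor n^{l/(3J)}\rfloor$ and

$$
t=\sum_{l=1}^J\mathbb 1\big(G_{k_l}\ge-\sqrt{k_l}\big).
$$

Each $G_k$ is, up to a constant, a rank statistic with increasing scores. So $t$ is effect increasing (Caughey et al. 2023, Proposition 2). It depends only on the set of treated ranks, so it is distribution free.

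The assignments of any $O(n^{1/3})$ given units approach independent fair coins in total variation. Also, $k_l/k_{l+1}\to0$. Under the reference distribution, the variables $G_{k_l}/\sqrt{k_l}$ therefore converge to independent $N(0,1)$ variables.

For the actual table, the outcome value $n+1-v$ is observed $Z_v+1-Z_{n+1-v}$ times. It contributes $Z_v+Z_{n+1-v}-1$ to the treated-minus-control count. For independent fair coins, the first quantity has mean 1, and the second has mean 0 and variance $1/2$. The $k$th largest observation thus occurs at $v=k+O_p(\sqrt k)$, and

$$
G_k=\sum_{v\le k}(Z_v+Z_{n+1-v}-1)+o_p(\sqrt k).
$$

The variables $G_{k_l}/\sqrt{k_l}$ now converge to independent $N(0,1/2)$ variables.

Hence $t$ converges to $\mathrm{Bin}\{J,\Phi(1)\}$ under the reference distribution, and to $\mathrm{Bin}\{J,\Phi(\sqrt2)\}$ under the actual one. Taking $J$ large and then $n$ large proves the claim. ∎

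**An example for the Wilcoxon statistic.** Let $n=16$ and $m=2$. Six units have the outcome pairs

$$
(1,1),\ (2,6),\ (3,3),\ (4,2),\ (5,5),\ (6,4).
$$

The other ten have distinct negative outcomes and no effect. The two marginal distributions are equal.

Let $U$ count the treated–control pairs in which the treated outcome is strictly larger. Under the usual null distribution, $U\ge25$ for 6 of the 120 assignments, so this event defines a 5% test. For the table above, $U\ge25$ whenever the treated outcomes are

$$
\{5,6\},\ \{4,6\},\ \{3,6\},\ \{2,6\},\ \{4,5\},\ \{3,5\}\ \text{or}\ \{2,5\}.
$$

The test therefore rejects with probability at least $7/120>0.05$.
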